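\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Ev}{\mathrm{Ev}}

\begin{document}

\title[The Mills--Robbins--Rumsey symmetry conjectures]
{The Mills--Robbins--Rumsey Conjectures on Flips of Plane Partitions
and Symmetric Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1986 Mills, Robbins, and Rumsey defined two piecewise-linear involutions on
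totally symmetric self-complementary plane partitions. They conjectured that the
fixed points of the first are equinumerous with half-turn symmetric alternating
sign matrices, that the fixed points of the second are equinumerous with
vertically symmetric alternating sign matrices, and that both equalities can be
refined by a boundary statistic. Ishikawa proved the unrefined form of the second
statement. We prove both conjectures in their refined forms. As in work of Hopkins
on plane partitions in a box, one lemma counts fixed points by computing a trace in two
bases. The conjectures reduce to three families of determinants, which we evaluate by a
single argument.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

\subsection{Totally symmetric self-complementary plane partitions}

A plane partition in a $2n\times 2n\times 2n$ box is \emph{totally symmetric and
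self-complementary} if it is unchanged by all permutations of the three axes and
by complementation in the box. Mills, Robbins, and Rumsey~\cite{MRR86} encoded
these plane partitions by triangular arrays, and we work with the arrays
throughout. Let $\B_n$ be the set of integer arrays
$b=(b_{i,j})_{1\le i\le j\le n-1}$ whose entries weakly decrease from left to
right and from top to bottom, and satisfy
\[ n-i\le b_{i,j}\le n. \]
We use the boundary values $b_{0,j}\coloneqq n$ and $b_{i,n}\coloneqq n-i$. The
set $\B_1$ consists of the empty array. The same paper introduced the statistics
\[
U_r(b)\coloneqq\sum_{i=1}^{n-r}(b_{i,i+r-1}-b_{i,i+r})
+\sum_{i=n-r+1}^{n-1}[\,b_{i,n-1}>n-i\,],\qquad 1\le r\le n.
\]
Here and below, a statement in square brackets has value $1$ if it is true and
$0$ otherwise.

\subsection{Flips}

If all entries of $b\in\B_n$ but one are held fixed, the remaining entry ranges
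over an interval. The \emph{flip} of this entry reflects the interval:
\[
b_{i,j}\longmapsto
\begin{cases}
\min(b_{i-1,j},b_{i,j-1})+\max(b_{i,j+1},b_{i+1,j})-b_{i,j} & \text{if $i<j$},\\
b_{i-1,i}+b_{i,i+1}-b_{i,i} & \text{if $i=j$}.
\end{cases}
\]
Today flips are usually called piecewise-linear toggles. For $1\le r\le n-1$, let
$\pi_r\colon\B_n\to\B_n$ flip all the entries $b_{i,i+r-1}$ of the $r$th diagonal.
Each $\pi_r$ is an involution, and $\pi_r$ commutes with $\pi_{r'}$ when
$|r-r'|\ge2$. We therefore have two involutions
\[ \rho\coloneqq\pi_2\pi_4\pi_6\cdots,\qquad \gamma\coloneqq\pi_1\pi_3\pi_5\cdots. \]
An array is fixed by $\rho$, or by $\gamma$, exactly when it is fixed by each of
the factors.

\begin{Example}\label{ex:three}
Write an element of $\B_3$ as the word $b_{1,1}b_{1,2}b_{2,2}$. The seven elements
are $333$, $332$, $331$, $322$, $321$, $222$, $221$. The involution $\rho=\pi_2$
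fixes $221$, $222$, $333$, on which $U_1$ takes the values $0$, $1$, $2$. The
involution $\gamma=\pi_1$ fixes only $332$, and $U_2(332)=2$.
\end{Example}

\subsection{Alternating sign matrices and their symmetries}

An \emph{alternating sign matrix} (ASM) of order $n$ is an $n\times n$ matrix $M$
with entries in $\{0,1,-1\}$ such that the nonzero entries of each row and each
column alternate in sign and add up to $1$. It is \emph{half-turn symmetric} if
$M_{i,j}=M_{n+1-i,n+1-j}$ for all $i,j$, and \emph{vertically symmetric} if
$M_{i,j}=M_{i,n+1-j}$ for all $i,j$. Vertical symmetry forces $n$ to be odd. Set
\begin{align*}
A_n(t)&\coloneqq\sum_{j=1}^{n}\#\{\text{ASMs of order $n$ with $M_{1,j}=1$}\}\,t^{j-1},\\
H_n(t)&\coloneqq\sum_{j=1}^{n}\#\{\text{half-turn symmetric ASMs of order $n$ with $M_{1,j}=1$}\}\,t^{j-1},\\
V_n(t)&\coloneqq\sum_{i=2}^{n-1}\#\{\text{vertically symmetric ASMs of order $n$ with $M_{i,1}=1$}\}\,t^{i-2},
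\end{align*}
the last for odd $n\ge3$. (A vertically symmetric ASM of order $n\ge 3$ has no $1$
in a corner.) Reflecting the matrices shows that these polynomials are palindromic,
of degrees $n-1$, $n-1$ and $n-3$. Deleting forced rows and columns shows that
\begin{equation}\label{eq:asmrec}
A_{n+1}(0)=A_n(1),\qquad H_{n+2}(0)=H_n(1),\qquad V_{n+2}(0)=V_n(1).
\end{equation}

All three families of polynomials are known. Part~(a) of the next theorem is due to
Zeilberger. Parts~(b)--(d) are due to Razumov and Stroganov and to Stroganov,
building on Kuperberg's enumeration of symmetry classes~\cite{Kup}; they are also
collected in~\cite{Ish1,Ish2}. We write $\propto$ for equality up to a nonzero
factor that does not depend on $t$.

\begin{Theorem}[\cite{Zei2,RS04,Str04,RS06}]\label{thm:known}
For $m\ge1$ the following hold.
\begin{enumerate}
\item[(a)] $\displaystyle A_m(t)\propto\sum_{r=0}^{m-1}
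\frac{(m+r-1)!\,(2m-r-2)!}{r!\,(m-r-1)!}\,t^r$.
\item[(b)] $(1+t)V_{2m+1}(t)\propto A_{2m}(t)$.
\item[(c)] $H_{2m}(t)=A_m(t)C_m(t)$, where $C_1(t)=1+t$ and, for $m\ge2$,
\[
C_m(t)\propto\sum_{r=0}^{m}\big(r^2-mr+m^2-m\big)
\frac{(m+r-2)!\,(2m-r-2)!}{r!\,(m-r)!}\,t^r .
\]
\item[(d)] $3H_{2m+1}(t)=A_{m+1}(t)C_m(t)+A_m(t)C_{m+1}(t)$.
\end{enumerate}
\end{Theorem}

\subsection{The conjectures of Mills, Robbins, and Rumsey}

The paper~\cite{MRR86} contains a series of conjectures comparing $\B_n$ with ASMs
of order $n$. The equality $\#\B_n=A_n(1)$ was established by Andrews~\cite{And}
and Zeilberger~\cite{Zei1}. Conjectures~2 and~3 of~\cite{MRR86}, which match the
statistics $U_r$ with the positions of the $1$'s in the first and last rows of an
ASM, were proved by Fonseca and Zinn-Justin~\cite{FZJ}.

Conjectures~4 and~6 of~\cite{MRR86} concern symmetry. They predict that, as far as
fixed points are concerned, $\rho$ behaves like the half-turn and $\gamma$ behaves
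like the reflection in a vertical axis. The closest earlier work on them is that of
Ishikawa~\cite{Ish1,Ish2}. He interpreted the $\pi_r$ as twisted Bender--Knuth
involutions, described their fixed points in terms of dominoes, and proved the
unrefined form of Conjecture~6:

\begin{Theorem}[\cite{Ish2}]\label{thm:ish}
For odd $n\ge3$ we have $\#\{b\in\B_n\colon\gamma(b)=b\}=V_n(1)$.
\end{Theorem}

Ishikawa also reduced the full Conjecture~6 to a determinant, which he left
unevaluated, and he introduced a class of domino plane partitions that has the same
cardinality as the half-turn symmetric ASMs. To our knowledge the refined
Conjecture~6 has remained open, and so has Conjecture~4, even in its unrefined form.

\subsection{New fixed point results}

Our first main result is Conjecture~4 of~\cite{MRR86}.

\begin{Theorem}\label{thm:rho}
For all $n\ge1$ and $0\le k\le n-1$, the number of $b\in\B_n$ with $\rho(b)=b$ and
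$U_1(b)=k$ equals the number of half-turn symmetric ASMs of order $n$ with
$M_{1,k+1}=1$. That is,
\[ \sum_{b\in\B_n,\ \rho(b)=b}t^{U_1(b)}=H_n(t). \]
\end{Theorem}

In particular $\rho$ has $1,2,3,10,25,140,588,\dots$ fixed points for
$n=1,2,3,\dots$. By~\cite{Kup,RS06}, these numbers are given by the products
\[
H_{2m}(1)=\prod_{i=0}^{m-1}\frac{(3i)!\,(3i+2)!}{(m+i)!^2},\qquad
H_{2m+1}(1)=\frac{m!\,(3m)!}{(2m)!^2}\,H_{2m}(1).
\]

Our second main result is Conjecture~6 of~\cite{MRR86}. Its specialization at $t=1$
is Theorem~\ref{thm:ish}, which our proof does not use.

\begin{Theorem}\label{thm:gamma}
For all odd $n\ge3$ and all $i$, the number of $b\in\B_n$ with $\gamma(b)=b$ and
$U_2(b)=i$ equals the number of vertically symmetric ASMs of order $n$ with
$M_{i,1}=1$. That is,
\[ \sum_{b\in\B_n,\ \gamma(b)=b}t^{U_2(b)}=t^2\,V_n(t). \]
\end{Theorem}

One step of our proof (Lemma~\ref{lem:trace}) is a small instance of the method by which Hopkins~\cite{Hop} counted the plane
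partitions in a box that are fixed by products of toggles and symmetries. In that
method, which goes back to Stembridge~\cite{Ste96}, Kuperberg~\cite{Kup94} and
Rhoades~\cite{Rho}, the combinatorial map is realized as a linear operator that
permutes a basis, and the trace is then computed from the eigenvalues. We know of no
representation that does this for the whole of $\B_n$. However, the factors of
$\rho$ and $\gamma$ act on non-adjacent diagonals, so the method can be applied to
one diagonal at a time, using representations of $\mathrm{GL}(2)$. We do this in
Section~\ref{sec:trace}. The eigenvalues $1$ and $-1$ split a fixed point into two
families of nonintersecting paths, which interact only through the choice of their
starting points.

Two further steps are needed. In Section~\ref{sec:det} we sum over that choice. A
cancellation between the two families leaves a determinant. In
Section~\ref{sec:eval} we characterize the resulting determinants by their behavior
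under the substitution $t\mapsto t/(t-1)$, and check that $H_n(t)$ and $V_n(t)$
behave in this way. Section~\ref{sec:pro} gives a consequence for promotion and
evacuation on $\B_n$. Our proofs are not bijective.

\section{Flips and traces}\label{sec:trace}

The goal of this section is to describe the fixed points of $\rho$ and $\gamma$ as
histories of a simple particle system.

\subsection{Interlacing partitions}

For partitions $\alpha$ and $\mu$, write $\alpha\prec\mu$ if
$\mu_1\ge\alpha_1\ge\mu_2\ge\alpha_2\ge\cdots$. Given $b\in\B_n$, put
$\lambda^m_k\coloneqq n-b_{m+1-k,\,n-k}$ for $1\le k\le m\le n-1$. This identifies
$\B_n$ with the set of chains of partitions
\[
\varnothing=\lambda^0\prec\lambda^1\prec\dots\prec\lambda^{n-1}
\qquad\text{with $\lambda^m_1\le m$ for all $m$.}
\]
The involution $\pi_{n-m}$ changes only $\lambda^m$. It reflects each part
$\lambda^m_k$, for $1\le k\le m$, in the interval
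\begin{equation}\label{eq:interval}
\big[\max\big(\lambda^{m-1}_k,\lambda^{m+1}_{k+1}\big),\
\min\big(\lambda^{m-1}_{k-1},\lambda^{m+1}_k\big)\big].
\end{equation}
Here $\lambda^{m-1}_0\coloneqq m$, and the terms involving $\lambda^{m+1}$ are
omitted if $m=n-1$. The two statistics we need become
\begin{align}
n-1-U_1(b)&=|\lambda^{n-1}|-|\lambda^{n-2}| &&(n\ge2),\label{eq:U1}\\
n-1-U_2(b)&=|\lambda^{n-2}|-|\lambda^{n-3}|+[\,\lambda^{n-1}_1=n-1\,] &&(n\ge3).\label{eq:U2}
\end{align}
Accordingly we define
\[
Z^\rho_n(t)\coloneqq\sum_{b\in\B_n,\ \rho(b)=b}t^{\,n-1-U_1(b)},\qquad
Z^\gamma_n(t)\coloneqq\sum_{b\in\B_n,\ \gamma(b)=b}t^{\,n-1-U_2(b)}.
\]
Since $H_n$ and $V_n$ are palindromic, Theorems~\ref{thm:rho} and~\ref{thm:gamma}
are equivalent to $Z^\rho_n=H_n$ and $Z^\gamma_n=V_n$.

\subsection{The trace on one diagonal}

A partition $\lambda$ with $\lambda_1\le m$ and conjugate $\lambda'$ determines the set
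\[ X_m(\lambda)\coloneqq\{\lambda'_j+m-j\colon 1\le j\le m\}. \]
This is a bijection onto the $m$-element sets of nonnegative integers. We regard
$X_m(\lambda)$ as a configuration of $m$ particles. By a \emph{jump} we mean the move
of a particle from a site $x$ to $x+2$.

\begin{Lemma}\label{lem:trace}
Let $\alpha$ and $\beta$ be partitions with $\alpha_1,\beta_1\le m$. Put
$l_k\coloneqq\max(\alpha_k,\beta_{k+1})$ and $h_k\coloneqq\min(\alpha_{k-1},\beta_k)$,
with $h_1\coloneqq\beta_1$. Consider the involution $\mu_k\mapsto l_k+h_k-\mu_k$ on
$\{\mu\colon\alpha\prec\mu\prec\beta\}$. It has exactly one fixed point if
$X_m(\beta)$ arises from $X_m(\alpha)$ by letting some of the particles jump once,
and it has none otherwise. In the first case the set of jumping particles is unique,
and its size is $|\beta|-|\mu|$, where $\mu$ is the fixed point.
\end{Lemma}

\begin{proof}
The condition $\alpha\prec\mu\prec\beta$ says that $l_k\le\mu_k\le h_k$ for all $k$.
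Suppose that some such $\mu$ exists. The $\mathrm{GL}(2)$-module
$\bigotimes_k\operatorname{Sym}^{h_k-l_k}(\mathbb{C}^2)$ has the basis
$\bigotimes_k \mathbf{x}^{\mu_k-l_k}\mathbf{y}^{h_k-\mu_k}$ indexed by these $\mu$,
where $\mathbf{x},\mathbf{y}$ is the standard basis of $\mathbb{C}^2$. The matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ permutes this basis by our
involution, so its trace is the number of fixed points. This matrix is conjugate to
$\mathrm{diag}(1,-1)$, whose trace is
\[
\sum_\mu(-1)^{\sum_k(h_k-\mu_k)}=\pm\sum_\mu(-1)^{|\beta|-|\mu|}
=\pm s_{\beta/\alpha}(1,-1),
\]
a value of a skew Schur polynomial. Hence the number of fixed points is
$|s_{\beta/\alpha}(1,-1)|$. This also holds when there is no $\mu$, since both sides
then vanish.

The dual Jacobi--Trudi identity \cite[I.(5.5)]{Mac} gives
$s_{\beta/\alpha}=\det(e_{y-x})$, with $x\in X_m(\alpha)$ and $y\in X_m(\beta)$. At
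$(1,-1)$ we have $e_0=1$ and $e_2=-1$, and all other $e_r$ vanish. So the nonzero terms
of the determinant equal $\pm1$, and they correspond to the bijections
$X_m(\alpha)\to X_m(\beta)$ that raise every element by $0$ or $2$. Such a bijection
preserves parity and is increasing on each parity class, so there is at most one.

The number of jumps is $(|\beta|-|\alpha|)/2$. Since
$l_k+h_{k+1}=\alpha_k+\beta_{k+1}$, we have $\sum_k(l_k+h_k)=|\alpha|+|\beta|$. Thus the
fixed point satisfies $2|\mu|=|\alpha|+|\beta|$, and the last assertion follows.
\end{proof}

Next we take account of the bounds $\lambda^m_1\le m$.

\begin{Definition}
A \emph{round} transforms a configuration of particles in three steps.
\begin{enumerate}
\item[(i)] Shift every particle up by $2$, and insert a new particle at site $1$.
\item[(ii)] Let any set of particles jump once, provided that the resulting sites are distinct.
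\item[(iii)] Insert a new particle, either at site $0$ or, if site $1$ is vacant, at site $1$.
\end{enumerate}
The \emph{weight} of the round is the number of jumps in~(ii) plus the site ($0$ or $1$)
used in~(iii).
\end{Definition}

\begin{Lemma}\label{lem:round}
Let $m\ge1$ and fix $\lambda^0,\dots,\lambda^{m-1}$. The choices of
$(\lambda^m,\lambda^{m+1})$ for which $\lambda^m$ is fixed by the reflections
in~\eqref{eq:interval} are in bijection with the rounds that start from
$X_{m-1}(\lambda^{m-1})$. The round ends at $X_{m+1}(\lambda^{m+1})$, and its weight is
$|\lambda^{m+1}|-|\lambda^m|$.
\end{Lemma}

\begin{proof}
Put $\alpha\coloneqq\lambda^{m-1}$, and let $\beta$ be $\lambda^{m+1}$ with its first
part replaced by $\min(\lambda^{m+1}_1,m)$. This is a partition, because
$\lambda^{m+1}_2\le\lambda^m_1\le m$. The intervals~\eqref{eq:interval} are the intervals
$[l_k,h_k]$ of Lemma~\ref{lem:trace}. Step~(i) turns $X_{m-1}(\alpha)$ into
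$X_m(\alpha)+1$. By Lemma~\ref{lem:trace}, choosing $\beta$ together with a fixed
$\lambda^m$ is the same as choosing step~(ii). That step produces $X_m(\beta)+1$ and uses
$|\beta|-|\lambda^m|$ jumps.

It remains to recover $\lambda^{m+1}$ from $\beta$. We may always take
$\lambda^{m+1}=\beta$, and then $X_{m+1}(\lambda^{m+1})=\{0\}\cup(X_m(\beta)+1)$. If
$\beta_1=m$, that is, if $1\notin X_m(\beta)+1$, we may instead add one box to the first
row of $\beta$, and then $X_{m+1}(\lambda^{m+1})=\{1\}\cup(X_m(\beta)+1)$. This is
step~(iii).
\end{proof}

\subsection{Fixed points as histories}

The involution $\rho$ acts on $\lambda^{n-2},\lambda^{n-4},\dots$, so
Lemma~\ref{lem:round} describes its fixed points as follows.
\begin{itemize}
\item If $n=2N+1$, they are the sequences of $N$ rounds that start from the empty
configuration.
\item If $n=2N+2$, they are the sequences of $N$ rounds that start from
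$X_1(\lambda^1)$, which is $\{0\}$ or $\{1\}$. We regard this initial choice as an extra
round that consists of step~(iii) alone.
\end{itemize}
We call these sequences \emph{histories}. By~\eqref{eq:U1}, the exponent of $t$ in
$Z_n^\rho$ is the weight of the last round.

For $\gamma$ we must also treat the main diagonal. As in \cite[Section~2]{Hop}, a fixed
main diagonal amounts to a parity condition on the diagonal next to it.

\begin{Lemma}\label{lem:gamma}
If $n$ is even, then $\gamma$ has no fixed point in $\B_n$. If $n\ge3$ is odd, then
forgetting $\lambda^{n-1}$ is a bijection from the fixed points of $\gamma$ in $\B_n$ to
those fixed points of $\rho$ in $\B_{n-1}$ for which all parts of $\lambda^{n-2}$ are
even. Under this bijection, $n-1-U_2$ becomes the weight of the last round.
\end{Lemma}

\begin{proof}
An array is fixed by $\pi_1$ exactly when the parts of $\lambda^{n-1}$ are the averages of
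consecutive terms of the sequence $n-1,\lambda^{n-2}_1,\dots,\lambda^{n-2}_{n-2},0$. These
averages are integers if and only if all the terms are even. The factors
$\pi_3,\pi_5,\dots$ act on $(\lambda^0,\dots,\lambda^{n-2})$ as the factors of $\rho$ act
on $\B_{n-1}$. Finally, $\lambda^{n-1}_1=(n-1+\lambda_1^{n-2})/2<n-1$, so the last
assertion follows from~\eqref{eq:U2}.
\end{proof}

Every configuration admits exactly one round of weight $0$, and this round has
$\lambda^{m-1}=\lambda^m=\lambda^{m+1}$. We conclude that
\begin{equation}\label{eq:Zrec}
Z^\rho_{n+2}(0)=Z^\rho_n(1)\quad(n\ge1),\qquad
Z^\gamma_{n+2}(0)=Z^\gamma_n(1)\quad(n\ge3\text{ odd}).
\end{equation}

\section{Fixed points and determinants}\label{sec:det}

We now express $Z^\rho_n$ and $Z^\gamma_n$ as determinants. Write $\CT$ for the constant
term of a formal Laurent series in $z$, and set
\[
u\coloneqq z(1+z),\qquad \bar u\coloneqq\frac{1+z}{z^2},\qquad
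p\coloneqq1+tz,\qquad \bar p\coloneqq1+\frac tz .
\]
Thus the bar replaces $z$ by $1/z$. For $w\in\Q[[z]]$ and $N\ge0$, define
\[
D_N(w;t)\coloneqq\det\Big(\CT\big(w\,p\,\bar p\,u^i\,\bar u^j\big)\Big)_{0\le i,j<N}.
\]

\begin{Proposition}\label{prop:det}
For all $N\ge0$ we have
\begin{align}
Z^\rho_{2N+1}(t)&=D_N\big(\tfrac1{1-z};t\big),\label{eq:detodd}\\
Z^\rho_{2N+2}(t)&=(1+t)\,D_N(2+z;t),\label{eq:deteven}\\
Z^\gamma_{2N+3}(t)&=D_N(1+z;t).\label{eq:detgamma}
\end{align}
\end{Proposition}

A determinant for $Z^\gamma_n$ was already found by Ishikawa~\cite{Ish2}; we include the
short proof of~\eqref{eq:detgamma} for completeness. The rest of this section proves the
proposition.

\subsection{Odd and even sites}

Jumps preserve parity, so we record the odd and the even sites separately, as in the
classical construction of the $2$-quotient of a partition. The configuration with odd
sites $2k_1+1<2k_2+1<\cdots$ and even sites $2l_1<2l_2<\cdots$ is encoded by
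\[
(z^{k_1}\wedge z^{k_2}\wedge\cdots)\otimes(z^{l_1}\wedge z^{l_2}\wedge\cdots),
\]
where exterior and tensor products are taken over $\Q[t]$. The three steps of a round act
as follows.
\begin{itemize}
\item Step~(i) multiplies every wedge factor by $z$, and then wedges $1$ onto the left of
the first tensor factor.
\item The sum over all choices in step~(ii) multiplies every wedge factor by $1+z$. Indeed,
collisions give zero, and in all other terms the order of the factors is preserved. To give
each jump the weight $t$, we multiply by $p$ instead.
\item Step~(iii) wedges $1$ onto the left of the first tensor factor (for site $1$) or of the
second (for site $0$). The result is zero if the site is occupied.
\end{itemize}

Let $n=2N+1$ or $n=2N+2$. Number the rounds backwards, so that round $j$ is followed by $j$
further rounds. Only round $0$ is weighted. At the end of the history, the factors inserted
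in steps~(i) and~(iii) of round $j$ have become, respectively,
\[
a_j\coloneqq p\,u^j\qquad\text{and}\qquad
c_j\coloneqq\begin{cases}1&\text{if $j=0$},\\ z\,p\,u^{j-1}&\text{if $j\ge1$}.\end{cases}
\]
Consider the list $L\coloneqq(c_0,a_0,c_1,a_1,\dots)$ of length $n-1$. It ends with $a_{N-1}$
if $n=2N+1$, and with $c_N$ if $n=2N+2$. Let $R$ be the set of rounds in which step~(iii) uses
site $0$. Write $c_R$ for the wedge product of the $c_j$ with $j\in R$, and $L_R$ for the wedge
product of the other members of $L$, both taken in the order of $L$. Then the weighted sum of the
final configurations of all histories with a given $R$ is
\begin{equation}\label{eq:state}
(L_R\otimes c_R)\quad\text{with $c_0$ replaced by $t\,c_0$ if it occurs in $L_R$.}
\end{equation}

\subsection{The involution $\rho$}

We may assume $n\ge2$. Let $\varphi$ be the linear form on the exterior algebra that takes the
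value $1$ on every $z^{k_1}\wedge\dots\wedge z^{k_r}$ with $r\ge0$ and $k_1<\dots<k_r$. The final
configuration of a history is unrestricted, so~\eqref{eq:state} gives
\begin{equation}\label{eq:sumR}
Z_n^\rho(t)=\sum_R t^{[0\notin R]}\,\varphi(c_R)\,\varphi(L_R).
\end{equation}
Put $Q(f,g)\coloneqq\varphi(f\wedge g)$, so that $Q(z^k,z^l)=\operatorname{sgn}(l-k)$. We use the
Pfaffian formula of Okada~\cite{Oka} and Stembridge~\cite{Ste90} for sums of minors, in the
following form.

\begin{Lemma}\label{lem:pf}
Let $f_1,\dots,f_r$ be polynomials in $z$, and let $\theta_1,\dots,\theta_r$ be generators of an
exterior algebra. Then
\[
\sum_{k\ge0}\ \sum_{i_1<\dots<i_k}\varphi(f_{i_1}\wedge\dots\wedge f_{i_k})\,
\theta_{i_1}\cdots\theta_{i_k}
=\exp\Big(\sum_{i<j}Q(f_i,f_j)\,\theta_i\theta_j\Big)\Big(1+\sum_if_i(1)\,\theta_i\Big).
\]
\end{Lemma}

\begin{proof}
Write $\sum_if_i\theta_i=\sum_k\zeta_kz^k$. The left side is the ordered product
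$(1+\zeta_0)(1+\zeta_1)\cdots$. For elements $\zeta,\zeta'$ of degree one we have
$(1+\zeta)(1+\zeta')=\exp(\zeta\zeta')(1+\zeta+\zeta')$. By induction, the product equals
$\exp\big(\sum_{k<l}\zeta_k\zeta_l\big)\big(1+\sum_k\zeta_k\big)$, which is the right side.
\end{proof}

\begin{proof}[Proof of \eqref{eq:detodd} and \eqref{eq:deteven}]
Attach exterior generators $\xi_j$ to $c_j$ and $\eta_j$ to $a_j$. Let
$\Theta\coloneqq\xi_0\eta_0\xi_1\eta_1\cdots$ be the product of all $n-1$ generators. Let $\Phi$ be
the element of Lemma~\ref{lem:pf} for the list $L$ with $c_0$ replaced by $tc_0$. Let $\Psi$ be the
element of Lemma~\ref{lem:pf} for the list $(c_0,c_1,\dots)$, with its component of degree $k$
multiplied by $(-1)^{\binom k2}$. The effect of these signs is to negate the argument of the
exponential.

Each $\xi_j$ is preceded in $\Theta$ by an even number of generators. So moving the $\xi_j$ with
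$j\in R$ to the front of $\Theta$ produces the sign $(-1)^{\binom{|R|}2}$. Therefore
\eqref{eq:sumR} says that $Z_n^\rho$ is the coefficient of $\Theta$ in $\Psi\Phi$.

Put
\[
e\coloneqq\sum_{j\ge1}c_j(1)\,\xi_j,\qquad f\coloneqq\sum_{j\ge0}a_j(1)\,\eta_j,\qquad
Y\coloneqq\sum_{i<j}Q(a_i,a_j)\,\eta_i\eta_j .
\]
In the product $\Psi\Phi$, the terms $Q(c_i,c_j)\xi_i\xi_j$ with $1\le i<j$ cancel between the two
exponentials. For $j\ge1$ we have $c_j(0)=0$, and hence $Q(c_0,c_j)=c_j(1)$. Thus
\[
\Psi\Phi=\exp\Big(Y+\sum_{i,j}t^{[i=0]}Q(c_i,a_j)\,\xi_i\eta_j\Big)\,
\big(1+(t-1)\xi_0e\big)(1+\xi_0+e)(1+t\xi_0+e+f).
\]
With $g\coloneqq(1+t)\xi_0+2e$, the product of the last three factors is
\[
1+g+f+(\xi_0+e)f+(t-1)\xi_0ef=\exp\big((\xi_0+e)f\big)\,(1+g+f).
\]
We obtain
\begin{equation}\label{eq:PsiPhi}
\Psi\Phi=\exp\Big(Y+\sum_{i,j}K_{i,j}\,\xi_i\eta_j\Big)(1+g+f),\qquad
K_{i,j}\coloneqq t^{[i=0]}Q(c_i,a_j)+c_i(1)a_j(1).
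\end{equation}

We claim that for all $i,j\ge0$,
\begin{equation}\label{eq:K}
K_{i,j}=\CT\Big(\frac{p\,\bar p\,u^i\,\bar u^j}{1-z}\Big).
\end{equation}
For $i\ge1$ this follows from $\operatorname{sgn}(l-k)+1=\CT\big(z^{k-l}\tfrac{1+z}{1-z}\big)$,
together with $(1+z)c_i=pu^i$ and $a_j(1/z)=\bar p\,\bar u^j$. For $i=0$ we use
$p/(1-z)=1+(1+t)(z+z^2+\cdots)$, which shows that both sides equal $(1+t)a_j(1)-t\,a_j(0)$.

Now grade the exterior algebra by the number of $\xi$'s minus the number of $\eta$'s. Then $Y$, $f$
and $g$ have degrees $-2$, $-1$ and $1$. If $n=2N+1$, then $\Theta$ has degree $0$, so none of $Y$,
$f$, $g$ contributes to its coefficient in~\eqref{eq:PsiPhi}. This coefficient is therefore
$\det(K_{i,j})_{0\le i,j<N}$, which proves~\eqref{eq:detodd}.

If $n=2N+2$, then $\Theta$ has degree $1$, and only
$\exp\big(\sum K_{i,j}\xi_i\eta_j\big)\,g$ contributes. Note that
$g=(1+t)\sum_{i=0}^N2^i\xi_i$. Multiplying on the right by a new generator $\eta_N$, we see that the
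coefficient of $\Theta$ is the determinant of $(K_{i,j})_{0\le i\le N,\,0\le j<N}$ with the column
$\big((1+t)2^i\big)_i$ appended on the right. For $i=N-1,\dots,0$ in turn, subtract twice row $i$ from
row $i+1$. The last column becomes $(1+t,0,\dots,0)$. Since $u-2=-(1-z)(2+z)$, the other entries of
row $i+1$ become $-\CT\big((2+z)\,p\,\bar p\,u^i\,\bar u^j\big)$. Expanding along the last column
gives~\eqref{eq:deteven}, as the two signs $(-1)^N$ cancel.
\end{proof}

\subsection{The involution $\gamma$}

\begin{proof}[Proof of \eqref{eq:detgamma}]
By Lemma~\ref{lem:gamma} we must count the histories for $\B_{2N+2}$ in which all parts of
$\lambda^{2N+1}$ are even. This condition says that columns $2i-1$ and $2i$ of $\lambda^{2N+1}$ have
equal length for all $i$. Equivalently, $X_{2N+1}(\lambda^{2N+1})$ is the disjoint union of $\{0\}$ and
$N$ pairs of consecutive integers.

Such a configuration has only $N$ odd sites, so step~(iii) uses site $0$ in every round. The
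sum~\eqref{eq:state} is then
$(a_0\wedge\dots\wedge a_{N-1})\otimes(c_0\wedge c_1\wedge\dots\wedge c_N)$, where $c_0=1$ accounts for
the particle at $0$. Let $2k_1+1<\dots<2k_N+1$ be the odd sites and $2l_1<\dots<2l_N$ the nonzero even
sites. They form $N$ pairs of consecutive integers exactly when $l_i-k_i\in\{0,1\}$ for all $i$. So
$Z^\gamma_{2N+3}$ is the scalar product of $(1+z)a_0\wedge\dots\wedge(1+z)a_{N-1}$ with
$c_1\wedge\dots\wedge c_N$, for the form in which increasing wedges of monomials are orthonormal. By
the Cauchy--Binet formula,
\[
Z^\gamma_{2N+3}=\det\Big(\CT\big((1+z)\,a_i(z)\,c_{j+1}(1/z)\big)\Big)_{0\le i,j<N}
=\det\Big(\CT\big((1+z^{-1})\,p\,\bar p\,u^i\,\bar u^j\big)\Big)_{0\le i,j<N}.
\]
Replacing $z$ by $1/z$ and transposing the matrix gives $D_N(1+z;t)$.
\end{proof}

\begin{Example}
Put $s\coloneqq(1-t)^2/t$. For $N=2$, Proposition~\ref{prop:det} gives
\begin{align*}
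Z^\rho_5&=t^2\det\begin{pmatrix}s+3&2s+8\\1&3s+11\end{pmatrix}=3+6t+7t^2+6t^3+3t^4,\\
\frac{Z^\rho_6}{1+t}&=t^2\det\begin{pmatrix}2s+5&s+5\\2&5s+16\end{pmatrix}=10+15t+20t^2+15t^3+10t^4,\\
Z^\gamma_7&=t^2\det\begin{pmatrix}s+3&s+4\\1&3s+10\end{pmatrix}=3+6t+8t^2+6t^3+3t^4 .
\end{align*}
These are $H_5(t)$, $H_6(t)/(1+t)$ and $V_7(t)$.
\end{Example}

\section{Determinants and alternating sign matrices}\label{sec:eval}

At $t=1$ our determinants are of the kind studied in~\cite{MRR87,AB}. For general $t$ the parameter
occurs throughout the matrix. We show that it can be moved into a single row, and deduce a criterion
for recognizing $D_N(w;t)$ up to a constant factor.

\subsection{An involution on power series}

For $F\in\Q[[t]]$ put
\[ (\sigma F)(t)\coloneqq F\Big(\frac t{t-1}\Big),\qquad \delta F\coloneqq F-\sigma F. \]
Then $\sigma$ is an involutive ring automorphism with $\sigma\big((1-t)^c\big)=(1-t)^{-c}$, and
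\begin{equation}\label{eq:leibniz}
\delta(FG)=\delta F\cdot G+\sigma F\cdot\delta G .
\end{equation}
The series
\[ v\coloneqq\frac{t^2}{1-t}\qquad\text{and}\qquad\frac{2-t}{(1-t)^{1/2}} \]
are fixed by $\sigma$. Every $F$ can be written uniquely as $F_0(v)+tF_1(v)$ with power series $F_0$,
$F_1$. Then $\delta F=(t-\sigma t)F_1(v)$, where $t-\sigma t=2t+O(t^2)$. This has two consequences.
\begin{enumerate}
\item[(S1)] If $\delta F=O(t^{2N})$, then $\delta F=O(t^{2N+1})$.
\item[(S2)] If $\delta F=O(t^{2N+1})$, then $F$ is congruent modulo $t^{2N+1}$ to a polynomial in $v$ of
degree at most $N$.
\end{enumerate}

\subsection{Recognizing the determinants}

\begin{Theorem}\label{thm:criterion}
Let $N\ge1$, and let $w\in\Q[[z]]$ satisfy $w(0)\ne0$ and $D_N(w;0)\ne0$. Let $P\in\Q[t]$ be a nonzero
polynomial with $t^{2N}P(1/t)=P(t)$, and put
\[ F\coloneqq\frac{(1+t)(1-t)^N\,P(t)}{w\big(t/(1-t)\big)}. \]
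If $\delta F=O(t^{2N+1})$, then $P(t)\propto D_N(w;t)$.
\end{Theorem}

\begin{proof}
For a Laurent series $G$ in $z$, write $\langle G\rangle\coloneqq\CT(wG)$. Note that
$\langle G\rangle=0$ whenever $G=O(z)$.

\emph{Step 1: moving the parameter into one row.} With $s=(1-t)^2/t$ we have
$p\,\bar p=t(s+u\bar u)$. Hence $D_N(w;t)=t^N\Delta(s)$, where
\[ \Delta(s)\coloneqq\det\big(\langle(s+u\bar u)\,u^i\,\bar u^j\rangle\big)_{0\le i,j<N}. \]
From now on we treat $s$ as an indeterminate. The relations $u^2\bar u=(1+z)^3$ and $u/\bar u=z^3$ give
$u^2\bar u=1+3u+u/\bar u$, and therefore
\begin{equation}\label{eq:key}
(s+u\bar u)(1-su)=u\bar u\,\big(1-(s^2+3s)\,\bar u^{-1}-s\,\bar u^{-2}\big).
\end{equation}
For $i\ge0$ and $j\in\mathbb{Z}$ put
\[ E_{i,j}\coloneqq\Big\langle\frac{u^{i+1}\,\bar u^{j+1}}{1-su}\Big\rangle, \]
where $1/(1-su)$ is expanded in $\Q[s][[z]]$. If $j<0$, then the series in brackets is $O(z)$, so
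$E_{i,j}=0$. By~\eqref{eq:key}, the $(i,j)$ entry of the matrix defining $\Delta(s)$ is
$E_{i,j}-(s^2+3s)E_{i,j-1}-sE_{i,j-2}$. So unitriangular column operations give
$\Delta(s)=\det(E_{i,j})_{0\le i,j<N}$. For $i=0,\dots,N-2$ in turn, subtract $s$ times row $i+1$ from
row $i$. After shifting both indices by one, we obtain
\begin{equation}\label{eq:onerow}
\Delta(s)=\det\big(\langle r_i\,\bar u^j\rangle\big)_{1\le i,j\le N},\qquad
r_i\coloneqq u^i\ \ (i<N),\qquad r_N\coloneqq\frac{u^N}{1-su}.
\end{equation}

\emph{Step 2: using the hypothesis on $P$.} By its symmetry, $t^{-N}P(t)$ is a polynomial of degree at most
$N$ in $t+t^{-1}$, and hence in $(1-t)^2/t$. So we can write
\begin{equation}\label{eq:Pg}
P(t)=t^N\sum_{k=0}^{N}g_{N+k}\Big(\frac{(1-t)^2}{t}\Big)^k
\end{equation}
with rational numbers $g_N,\dots,g_{2N}$, not all zero. Put $g_i\coloneqq0$ for all other $i$.

Substitute $t=z/(1+z)$ in $F$. Under this substitution
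\[
\frac t{1-t}=z,\qquad\frac{(1-t)^2}{t}=\frac1u,\qquad v=\frac1{\bar u},\qquad
1+t=\frac{z}{u}\,\frac{du}{dz}.
\]
The definition of $F$ and~\eqref{eq:Pg} then give
\[ w\,\bar u^N F=\frac zu\,\frac{du}{dz}\sum_kg_k\,u^{-k}. \]
By~(S2), there is a polynomial $q(y)=q_0+q_1y+\dots+q_Ny^N$ with $\bar u^NF=q(\bar u)+O(z)$. Since $u$ has a
simple zero at $z=0$, the residue of $u^{l-1}\,du$ at $z=0$ is $[l=0]$. It follows that
\begin{equation}\label{eq:moments}
\langle u^i\,q(\bar u)\rangle=\langle u^i\,\bar u^NF\rangle
=\sum_kg_k\operatorname{Res}_{z=0}\big(u^{i-k-1}\,du\big)=g_i\qquad\text{for all $i\ge0$.}
\end{equation}

We claim that $q_N\neq0$. Otherwise the equations~\eqref{eq:moments} with $i<N$ would say that
$(q_0,\dots,q_{N-1})$ lies in the kernel of the matrix $(\langle u^i\bar u^j\rangle)_{0\le i,j<N}$. The
determinant of this matrix is $D_N(w;0)\ne0$. So $q$ would vanish, and by~\eqref{eq:moments} so would all the
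$g_i$, a contradiction.

\emph{Step 3: conclusion.} In~\eqref{eq:onerow}, replace column $N$ by the sum over $1\le j\le N$ of $q_j$
times column $j$. This multiplies the determinant by $q_N$. Since $\langle r_i\rangle=0$, the new column has
entries $\langle r_i\,q(\bar u)\rangle$. By~\eqref{eq:moments} these vanish for $i<N$, and the last one is
$\sum_{k}g_{N+k}s^k$. Hence
\[
q_N\,\Delta(s)=\det\big(\langle u^i\bar u^j\rangle\big)_{1\le i,j<N}\cdot\sum_{k=0}^Ng_{N+k}\,s^k .
\]
The left side is nonzero, and the determinant on the right does not depend on $s$. Comparing
with~\eqref{eq:Pg} gives $D_N(w;t)\propto P(t)$.
\end{proof}

\subsection{Behavior of the alternating sign matrix polynomials}

Put
\[ \widehat A_m\coloneqq(1-t)^{m/2}A_m(t),\qquad\widehat C_m\coloneqq(1-t)^{(m-1)/2}C_m(t). \]
The following lemma is a form of the three-term functional equations that Stroganov~\cite{Str06,Str04} used to
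study refined enumerations of ASMs. We derive it from the formulas in Theorem~\ref{thm:known}.

\begin{Lemma}\label{lem:asm}
For all $m\ge1$,
\[
\delta\widehat A_m=(-1)^mA_m(1)\,t^{2m-1}+O(t^{2m}),\qquad
\delta\widehat C_m=(-1)^{m-1}C_m(1)\,t^{2m-1}+O(t^{2m}).
\]
\end{Lemma}

\begin{proof}
For $m=1$ we have $\delta\big((1-t)^{1/2}\big)=-t+O(t^2)$ and $\delta(1+t)=2t+O(t^2)$, as required. Let $m\ge2$.

We first show that both series are $O(t^{2m-1})$. For positive integers $a$ and $b$, put
\[ G_{a,b}(t)\coloneqq\sum_{r=0}^a\frac{(b+r-1)!\,(2a-r)!}{r!\,(a-r)!}\,t^r. \]
Pfaff's transformation
${}_2F_1(\alpha,b;c;t)=(1-t)^{-b}\,{}_2F_1\big(c-\alpha,b;c;t/(t-1)\big)$ shows that
$(1-t)^{b/2}\,{}_2F_1(\alpha,b;2\alpha;t)$ is fixed by $\sigma$ for generic $\alpha$. The coefficients of
$t^0,\dots,t^{2a}$ in ${}_2F_1(\alpha,b;2\alpha;t)$ are regular at $\alpha=-a$. At that point those of
$t^{a+1},\dots,t^{2a}$ vanish, and the others form a nonzero multiple of $G_{a,b}$. Therefore
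\[ \delta\big((1-t)^{b/2}G_{a,b}\big)=O(t^{2a+1}). \]
Theorem~\ref{thm:known}(a) says that $A_m\propto G_{m-1,m}$. Theorem~\ref{thm:known}(c) and the identity
\[ r^2-mr+m^2-m=(2m-r)(2m-r-1)-(3m-1)(m-r) \]
give $C_m\propto G_{m,m-1}-(3m-1)G_{m-1,m-1}$. So $\delta\widehat A_m$ and $\delta\widehat C_m$ are both
$O(t^{2m-1})$.

To find the coefficient of $t^{2m-1}$, let $P$ be $A_m$ or $C_m$. Let $d$ be its degree, which is $m-1$ or $m$
respectively, and put $k\coloneqq2m-1$. Then $d<k$ and $\widehat P=(1-t)^{(k-d)/2}P$. The expression
$P^*(t)\coloneqq(1-t)^dP\big(t/(t-1)\big)$ is a polynomial of degree at most $d$, and
\[ \delta\widehat P=(1-t)^{-(k+d)/2}\big((1-t)^kP(t)-P^*(t)\big). \]
By the previous paragraph, $(1-t)^kP(t)-P^*(t)=t^kS(t)$ for some polynomial $S$ of degree at most $d$. The
coefficient we seek is $S(0)$. Since $P$ is palindromic, we have $P^*(1-t)=(-1)^dP^*(t)$. Substituting
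$P^*(t)=(1-t)^kP(t)-t^kS(t)$ in this relation gives
\[ (1-t)^k\big(P(t)+(-1)^dS(1-t)\big)=t^k\big(S(t)+(-1)^dP(1-t)\big). \]
The last factor has degree at most $d<k$ and is divisible by $(1-t)^k$, so it is zero. Hence
$S(0)=(-1)^{d+1}P(1)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
We show that $Z^\rho_n=H_n$ by induction on $n$. For $n=1$ and $n=2$ both sides equal $1$ and $1+t$,
respectively. Let $n\ge3$. By~\eqref{eq:Zrec}, the induction hypothesis and~\eqref{eq:asmrec},
\[ Z_n^\rho(0)=Z^\rho_{n-2}(1)=H_{n-2}(1)=H_n(0)>0. \]
So it suffices to prove $Z^\rho_n\propto H_n$. The same line shows that the determinant for $Z_n^\rho$ in
Proposition~\ref{prop:det} is nonzero at $t=0$, as Theorem~\ref{thm:criterion} requires.

Suppose that $n=2N+2$. The polynomial $H_n$ is palindromic of odd degree, so $P\coloneqq H_n/(1+t)$ is a
palindromic polynomial of degree $2N$. For $w=2+z$ we have $w\big(t/(1-t)\big)=(2-t)/(1-t)$. By
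Theorem~\ref{thm:known}(c), the series in Theorem~\ref{thm:criterion} is
\[
F=\frac{(1-t)^{N+1}H_n}{2-t}=\widehat A_{N+1}\cdot\widehat C_{N+1}\cdot\frac{(1-t)^{1/2}}{2-t}.
\]
The last factor is fixed by $\sigma$, so $\delta F=O(t^{2N+1})$ by Lemma~\ref{lem:asm} and~\eqref{eq:leibniz}.
Theorem~\ref{thm:criterion} and~\eqref{eq:deteven} now give $H_n\propto Z^\rho_n$.

Suppose that $n=2N+1$, and put $P\coloneqq H_n$. For $w=1/(1-z)$ we have $w\big(t/(1-t)\big)=(1-t)/(1-2t)$.
Since $(1+t)(1-2t)/(1-t)=1-2v$, Theorem~\ref{thm:known}(d) gives
\[
F=(1-2v)(1-t)^NH_n=\frac{1-2v}{3}\,\big(\widehat A_{N+1}\widehat C_N+\widehat A_N\widehat C_{N+1}\big).
\]
By Lemma~\ref{lem:asm} and~\eqref{eq:leibniz},
\[
\delta F=\frac{(-1)^N}{3}\big(A_N(1)\,C_{N+1}(0)-A_{N+1}(0)\,C_N(1)\big)\,t^{2N-1}+O(t^{2N}).
\]
By~\eqref{eq:asmrec} and Theorem~\ref{thm:known}(c), we have $A_{N+1}(0)=A_N(1)$ and
\[ C_{N+1}(0)=\frac{H_{2N+2}(0)}{A_{N+1}(0)}=\frac{H_{2N}(1)}{A_N(1)}=C_N(1). \]
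Thus $\delta F=O(t^{2N})$, and so $\delta F=O(t^{2N+1})$ by~(S1). Theorem~\ref{thm:criterion}
and~\eqref{eq:detodd} now give $H_n\propto Z^\rho_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
We show that $Z_n^\gamma=V_n$ by induction on $n=2N+3$. For $n=3$ both sides equal $1$, by
Example~\ref{ex:three}. Let $N\ge1$. As before, \eqref{eq:Zrec}, the induction hypothesis and~\eqref{eq:asmrec}
give $Z_n^\gamma(0)=V_n(0)>0$. Take $P\coloneqq V_n$ and $w=1+z$, so that $w\big(t/(1-t)\big)=1/(1-t)$. By
Theorem~\ref{thm:known}(b),
\[ F=(1-t)^{N+1}(1+t)V_n\propto\widehat A_{2N+2}. \]
Lemma~\ref{lem:asm} gives $\delta F=O(t^{4N+3})$. So $V_n\propto Z_n^\gamma$ by Theorem~\ref{thm:criterion}
and~\eqref{eq:detgamma}. The two polynomials have the same nonzero constant term, and hence are equal.
\end{proof}

\section{Promotion and evacuation}\label{sec:pro}

We end by restating the unrefined counts in the dihedral form used in~\cite{Hop}. In analogy with tableaux,
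define \emph{promotion} and \emph{evacuation} on $\B_n$ by
\[
\Pro\coloneqq\pi_1\pi_2\cdots\pi_{n-1},\qquad
\Ev\coloneqq(\pi_{n-1})(\pi_{n-2}\pi_{n-1})\cdots(\pi_1\pi_2\cdots\pi_{n-1}).
\]

\begin{Corollary}
Let $n\ge2$ and $k\in\mathbb{Z}$. The number of elements of $\B_n$ fixed by $\Ev\cdot\Pro^k$ equals the number of
vertically symmetric ASMs of order $n$ if $k$ is even, and the number of half-turn symmetric ASMs of order $n$ if
$k$ is odd.
\end{Corollary}

\begin{proof}
Let $W$ be the right-angled Coxeter group with generators $\pi_1,\dots,\pi_{n-1}$ in which $\pi_r$ and $\pi_{r'}$
commute for $|r-r'|\ge2$. This group acts on $\B_n$. The relations $\Ev^2=1$ and
$\Ev\cdot\Pro=\Pro^{-1}\cdot\Ev$ already hold in $W$ \cite[Section~2]{Sta}, so $(\Ev\cdot\Pro^k)^2=1$ in $W$.

In a Coxeter group, an element whose square is $1$ is conjugate to the longest element of a finite standard
parabolic subgroup~\cite{Ric}. In $W$ such a longest element is a product of distinct commuting generators, so it
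is determined by its image in the abelianization $(\mathbb{Z}/2\mathbb{Z})^{n-1}$. The $r$th coordinate of the image
of $\Ev\cdot\Pro^k$ is $r+k$ modulo $2$. Hence $\Ev\cdot\Pro^k$ is conjugate to $\gamma$ if $k$ is even, and to
$\rho$ if $k$ is odd. Now apply Theorems~\ref{thm:rho} and~\ref{thm:gamma}. If $k$ and $n$ are both even, both
numbers in the statement are zero, by Lemma~\ref{lem:gamma}.
\end{proof}

\begin{Remark}
For tableaux, the conjugacy between evacuation and a product of alternate Bender--Knuth involutions is due to
Berenstein and Kirillov~\cite{BK}.
\end{Remark}

\end{document}
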